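\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\N}{{\mathbb N}}


\begin{document}
\begin{titlepage}
\title{\bf GRAPH--DIFFERENT PERMUTATIONS\\ BY SPLITTING AT AN EDGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short inductive proof that every graph with $\ell$ edges admits
$2\ell+1$ pairwise graph--different permutations. K\"orner, Malvenuto and
Simonyi proved this for large graphs; the new argument needs no size condition
and shows that only stars are extremal. The same step, applied to a path, also
gives their exponential lower bound for colliding permutations.
\end{abstract}
\end{titlepage}

\section{Introduction}

Two permutations of $[n]=\{1,\dots,n\}$, written as sequences, {\em collide} if
their entries in some position differ by exactly $1$. How large can a family of
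pairwise colliding permutations be? Denote the answer by $\rho(n)$. K\"orner and
Malvenuto \cite{KM} showed that $\rho(n)\le {n\choose\lfloor n/2\rfloor}$ and
conjectured equality.

K\"orner, Malvenuto and Simonyi \cite{KMS} approached this question through a
graph invariant. Let $G$ be a {\em natural} graph, that is, a finite simple
graph whose vertices are positive integers. Two sequences are
{\em $G$--different} if their entries in some position are adjacent in $G$. An
{\em infinite permutation} is a sequence listing every positive integer once,
and $\kappa(G)$ is the largest size of a family of pairwise $G$--different
infinite permutations. Write $k(\ell)$ and $K(\ell)$ for the minimum and the
maximum of $\kappa$ over the graphs with $\ell$ edges.

The main result of \cite{KMS} on $k(\ell)$, Proposition~5 there, states that
\begin{equation}\label{eq:min}
\kappa(G)\ge 2|E(G)|+1
\end{equation}
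whenever $G$ has more than $20$ non--isolated vertices, and that the star
$K_{1,\ell}$ attains $k(\ell)$ whenever $\ell>150$. Its proof separates several
ranges of the matching number, packs disjoint stars into $G$, uses lower bounds
for matchings and complete graphs, and ends with two applications of Tur\'an's
theorem. Remark~1 of that paper predicts that both size conditions can be
dropped. We prove this, by an induction of a few lines
(Proposition~\ref{prop:min}).

For colliding permutations, the main result of \cite{KMS}, Proposition~6 there,
is
\begin{equation}\label{eq:rho}
\lim_{n\to\infty}\rho(n)^{1/n}\ge 10^{1/4}=1.778\dots
\end{equation}
It rests on a special configuration of ten permutations of $[5]$. Our induction
step makes this configuration unnecessary. Using only the stars with one and two
edges, it gives (\ref{eq:rho}) with the constant $1.795$
(Proposition~\ref{prop:rho}). This is not a record: Brightwell et al.\
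\cite{BCF} have obtained a constant above $1.81$.

Problems of this type descend from Shannon's zero--error capacity \cite{Sh}, and
our tools are old ones. Lemma~\ref{lem:star} is Proposition~4 of \cite{KMS},
repeated with its proof, and the filling of blanks in
Proposition~\ref{prop:rho} comes from Lemma~3 there. Branching on the two ends
of an edge (Lemma~\ref{lem:split}) underlies the Fibonacci lower bound for
$\rho(n)$, see \cite{KM} and \cite[Proposition~1]{CFK}. Golowich, Kim and Zhou
\cite[Section~2.1]{GKZ} use it explicitly for dense bipartite graphs. To our
recollection, the bound in \cite{BCF} also comes from a linear recursion, built
from a longer list of words with varying numbers of symbols. Our contribution
is the choice of the edge on which to branch, which reduces both (\ref{eq:min})
and (\ref{eq:rho}) to stars. The proofs of our propositions assume nothing from
these papers.

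\section{Natural graphs and words}

A {\em word} for $G$ is a finite sequence of vertices of $G$ and blanks $\star$
in which no vertex is repeated. An infinite permutation becomes a word if we
blank out the non--vertices and stop after the last vertex. A word becomes an
infinite permutation if we replace its blanks by distinct unused numbers and
append all remaining numbers. Both operations preserve $G$--difference. Hence
$\kappa(G)$ is also the largest number of pairwise $G$--different words. (It is
finite; see Section~\ref{sec:max} for an independent proof.)

By a {\em star} we mean a graph with a vertex, its centre, that lies on every
edge. Isolated vertices are allowed, and so is an empty edge set.

\begin{lem}\label{lem:star}
Let $G$ be a star with edges $ca_1,\dots,ca_r$. Then $\kappa(G)=2r+1$, and this
value is attained by the cyclic shifts of the word
$$c\;a_1\dots a_r\;\underbrace{\star\dots\star}_{r}.$$
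\end{lem}

\proof
Suppose two shifts have $c$ in positions $i\ne j$. Modulo $2r+1$, one of $j-i$
and $i-j$ lies in $[r]$, say $j-i\equiv t\in[r]$. In position $j$ the first word
then has $a_t$ and the second has $c$.

Conversely, take $m$ pairwise $G$--different words. In each pair, a leaf of one
word faces the centre of the other. In particular no two words have $c$ in the
same position, so each leaf of each word accounts for at most one pair. Thus
${m\choose 2}\le mr$, that is, $m\le 2r+1$.
\hfill$\Box$

\begin{lem}\label{lem:split}
If $Q$ is a set of pairwise adjacent vertices of $G$, then
$$\kappa(G)\ge\sum_{v\in Q}\kappa(G-v).$$
\end{lem}

\proof
For each $v\in Q$, write $v$ in front of every word of an optimal family for
$G-v$. Two of the new words are $G$--different in the first position if their
first letters differ, and in a later position otherwise.
\hfill$\Box$

\medskip
We can now determine $k(\ell)$.

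\begin{prop}\label{prop:min}
Every natural graph $G$ with $\ell$ edges satisfies
$$\kappa(G)\ge 2\ell+1,$$
with equality exactly when $G$ is a star. In particular,
$k(\ell)=\kappa(K_{1,\ell})=2\ell+1$ for every $\ell$.
\end{prop}

\proof
We use induction on $\ell$. Suppose that $G$ has two disjoint edges $uv$ and
$e$, and let $G-u$ and $G-v$ have $\ell_u$ and $\ell_v$ edges, respectively.
Both numbers are less than $\ell$. Every edge other than $uv$ survives in at
least one of these two graphs, and $e$ survives in both, so
$\ell_u+\ell_v\ge\ell$. By Lemma~\ref{lem:split} and induction,
$$\kappa(G)\ge\kappa(G-u)+\kappa(G-v)\ge(2\ell_u+1)+(2\ell_v+1)\ge 2\ell+2.$$
Otherwise the edges of $G$ intersect pairwise, so they form a star or a
triangle. For a star, including the case $\ell=0$, Lemma~\ref{lem:star} gives
equality. For a triangle, the two lemmas give $\kappa(G)\ge 3+3+3>7$.
\hfill$\Box$

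\medskip
For colliding permutations we branch on the edge $\{3,4\}$ of the path
$1,2,\dots,n$. Deleting either end of this edge leaves a small star on the left
and a shorter path on the right.

\begin{prop}\label{prop:rho}
Let $\gamma=1.795\dots$ be the positive root of $x^4=3x+5$. Then
$\rho(n)\ge\gamma^{\,n-5}$ for every $n\in\N$, and
$$\lim_{n\to\infty}\rho(n)^{1/n}\ge\gamma>10^{1/4}.$$
\end{prop}

\proof
Let $n\ge6$. Write $3$ in front of each of the three cyclic shifts of
$1\,2\,\star$, and $4$ in front of each of the five cyclic shifts of
$2\,1\,3\,\star\,\star$. Any two of these words collide: by
Lemma~\ref{lem:star} if they start with the same letter, and in the first
position otherwise.

Pad the words with blanks to length $n$. A word starting with $j\in\{3,4\}$
consists of the numbers $1,\dots,j$ and $n-j$ blanks. Fill its blanks, from left
to right, with each of $\rho(n-j)$ pairwise colliding permutations of
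$\{j+1,\dots,n\}$. The resulting permutations of $[n]$ collide in a filled
position if they come from the same word, and where their words collide if they
do not. Hence
$$\rho(n)\ge 3\rho(n-3)+5\rho(n-4).$$
The sequence $\gamma^{\,n-5}$ satisfies this recursion with equality and is at
most $1$ for $n\le5$, so $\rho(n)\ge\gamma^{\,n-5}$ by induction.

The limit exists by Fekete's lemma, as concatenation gives
$\rho(m+n)\ge\rho(m)\rho(n)$. Finally, $x^4<3x+5$ at $x=5/3$, so $\gamma>5/3$
and $\gamma^4=3\gamma+5>10$.
\hfill$\Box$

\section{Related problems}

\subsection{The largest value of $\kappa$}\label{sec:max}

The third result announced in the introduction of \cite{KMS} is the estimate
below. There the upper bound is reached by transforming the graph into a
matching and then applying a random colouring argument. We keep that argument
but give every edge its own colouring, so that no transformation is needed. The
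construction for the lower bound is the one in \cite{KMS}.

\begin{prop}\label{prop:max}
For every $\ell\in\N$ we have $3^\ell\le K(\ell)\le 4^\ell$.
\end{prop}

\proof
For the lower bound take $\ell$ disjoint edges. Lemma~\ref{lem:star} supplies
three words of length $3$ for each edge, and the $3^\ell$ concatenations are
pairwise different with respect to this matching.

Now let $G$ be any natural graph with $\ell$ edges, and take $m$ pairwise
$G$--different infinite permutations. For each edge $e$ and position $i$ choose
an endpoint $X(e,i)$ of $e$, uniformly and independently. Say that $\pi$
{\em fits} if $X(e,i)=\pi(i)$ whenever $\pi(i)\in e$. This prescribes $2\ell$ of
the choices, so it has probability $4^{-\ell}$. If $\{\pi(i),\sigma(i)\}$ is an
edge, then $\pi$ and $\sigma$ cannot both fit. Therefore $m\,4^{-\ell}\le1$.
\hfill$\Box$

\subsection{Other edges of the path}

Let $P_j$ be the path on $j$ vertices. For fixed $j\ge2$ and all large $n$, the
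proof of Proposition~\ref{prop:rho}, applied to the edge $\{j,j+1\}$, gives
$$\rho(n)\ge\kappa(P_{j-1})\,\rho(n-j)+\kappa(P_j)\,\rho(n-j-1).$$
We chose $j=3$ because it is the last case in which both small paths are stars.
For $j=4$, the bound $\kappa(P_4)\ge10$ from \cite[Lemma~4]{KMS} leads to the
positive root $1.802\dots$ of $x^5=5x+10$. The next case depends on
$\kappa(P_5)$. A family of $18$ pairwise $P_5$--different words would give a
constant above $1.818$; we do not know whether there is one.

\end{document}
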